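# Convergence law of the hyperspherical harmonic expansion for tetraquarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-$K$ behavior of the hyperspherical harmonic expansion for two quarks and two antiquarks of one flavor near a two-meson threshold. We prove that truncation at grand angular momentum $K$ is asymptotically equivalent to a cubic hyperradial trap, whose strength is fixed by the two mesons. Unbound channels therefore approach threshold as $K^{-6/5}$, with an explicit coefficient. For $S$-wave thresholds, including the $2^{++}$ one, the binding energy follows from a single truncated energy, with no fitted parameter and uniformly in the quark mass.

---

Most accurate few-body calculations diagonalize the Hamiltonian in a truncated basis. This is harmless for a deeply bound state. Near a breakup threshold, however, the truncation error competes with the binding energy, and one must know how it behaves before deciding whether a bound state exists.

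In the hyperspherical harmonic (HH) method one keeps the harmonics up to a grand angular momentum $K$. For a fixed bound state, inverse-power error estimates go back to Schneider [1] and are routinely used in nuclear physics [2]. They do not describe two clusters drifting apart, which need more and more harmonics as the hyperradius grows. This difficulty has motivated special cluster bases [3].

The structures seen in the di-$J/\psi$ spectrum, and a possible pole at its threshold [4], make the question relevant for $QQ\bar Q\bar Q$ systems. Vijande, Barnea and Valcarce [5,6] extended the HH method to these systems and extrapolated their energies with
$$E(K)=E(\infty)+a/K^b ,\tag{1}$$
fitting all three parameters. They found $b=0.75$–$0.95$ and concluded that the $2^{++}$ state may be bound for any quark mass, by 22 MeV for charm. Later HH work kept an empirical extrapolation and monitored the growth of the radius [7]. Studies with other methods and interactions do not support binding [8,9]. To our knowledge, the law obeyed by $E(K)$ near threshold has not been derived.

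We derive it here and use it to replace Eq. (1). Two ideas are borrowed. One is that Coulomb cusps control the convergence of angular expansions [10]. The other is that confined spectra determine free-space quantities, as for a box [11], a harmonic trap [12] or a truncated oscillator basis [13].

We take the central heavy-quark Hamiltonian of Ref. [6]. Up to a constant,
$$H=\sum_i\frac{p_i^2}{2m}-T_{\rm cm}+\sum_{i<j}\lambda_i\!\cdot\!\lambda_j\left[\frac{\alpha_s}{4r_{ij}}\Big(1-\frac{\sigma_i\!\cdot\!\sigma_j\,e^{-r_{ij}/r_0}}{6m^2r_0^2}\Big)+a_ce^{-\mu_cr_{ij}}\right].$$
The hyperfine or the screened confining term may be absent. The parameters may depend continuously on $m$, which ranges over a compact interval $I\subset(0,\infty)$. Particles 1, 2 are quarks and 3, 4 antiquarks. We work with properly antisymmetrized color singlets with $L=0$, positive parity, and fixed $S$, $S_z$ and $C$.

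We assume, uniformly for $m\in I$, the usual ordering of thresholds:

* The lowest singlet–singlet channel in the sector is unique and isolated. It consists of two bound mesons $M_1,M_2$ with relative angular momentum $\ell$ and total energy $T$.
* Every breakup into two colored clusters starts strictly above $T$.

The continuum then begins at $T$ [14], and $\Delta=\inf{\rm spec}\,H-T\le0$ is minus the binding energy. The channels of interest are listed in Table 1.

**Table 1.** $cc\bar c\bar c$ channels and the results of Refs. [5,6], in MeV.

| $J^{PC}$ | $M_1M_2$ | $\ell$ | $K_{\max}$ | $E(K_{\max})-T$ | $\Delta$ from Eq. (1) |
|---|---|---|---|---|---|
| $0^{++}$ | $\eta_c\,\eta_c$ | 0 | 20 | 135 | $+58$ |
| $1^{+-}$ | $J/\psi\,\eta_c$ | 0 | 18 | 89 | $+14$ |
| $2^{++}$ | $J/\psi\,J/\psi$ | 0 | 22 | 22 | $-22$ |
| $0^{+-}$ | $\eta_c\,h_c$ | 1 | 20 | 109 | $+18$ |

Let $\phi_M$ be the normalized wave function of meson $M$. Its potential behaves as $-\kappa_M/r$ at the origin, with $\kappa_M=\frac43\alpha_s\big(1-\langle\sigma\cdot\sigma\rangle_M/(6m^2r_0^2)\big)$. Define
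$$c=\frac{32\sqrt2}{3}\,m^2\sum_{i=1,2}\kappa_{M_i}^2|\phi_{M_i}(0)|^2,\qquad u_K=\frac{c^{2/5}}{2m\,K^{6/5}},\tag{2}$$
and suppose $c>0$ on $I$. The hyperradius is given by $\rho^2=\sum_i|r_i-r_{\rm cm}|^2$. We write $E_1(K)\le E_2(K)\le\dots$ for the variational energies with all harmonics of degree at most $K$, the hyperradial motion being treated exactly.

**Theorem 1.** *For every $n$, $E_n(K)$ differs from the $n$th eigenvalue of*
$$H+\frac{c}{2m}\Big(\frac{\rho}{K}\Big)^3$$
*by $o(u_K)$ as $K\to\infty$, uniformly for $m\in I$.*

Call a channel *strictly unbound* if for each $d$ there is $\gamma_d>0$ with $H-T\ge\gamma_d\mathbf 1_{\rho\le d}$. This means that it stays unbound under a sufficiently weak additional attraction of finite range.

**Theorem 2.** *In a strictly unbound channel, at fixed $m$,*
$$E_n(K)=T+\big(\varepsilon_{n\ell}+o(1)\big)u_K ,$$
*where $\varepsilon_{n\ell}$ are the eigenvalues of $-d^2/ds^2+\ell(\ell+1)/s^2+s^3$ on $s>0$, with a Dirichlet condition at $0$.*

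Let $\varepsilon_*$ be the lowest eigenvalue of $-d^2/ds^2+s^3$ with a Neumann condition. The numbers $\varepsilon_*\approx1.02$ and $\varepsilon_{10}\approx3.45$ are the two lowest levels of the $|s|^3$ oscillator. Let $y_e$ be the decaying solution of $-y''+s^3y=ey$, and set
$$\beta(e)=-y_e'(0)/y_e(0)\quad(e<\varepsilon_*),\qquad\beta(e)=0\quad(e\ge\varepsilon_*).$$

**Theorem 3.** *Let $\ell=0$. If $H$ has no normalizable eigenstate exactly at $T$ for any $m\in I$, then, uniformly on $I$,*
$$\Delta=-u_K\left[\beta\Big(\frac{E_1(K)-T}{u_K}\Big)^2+o(1)\right].\tag{3}$$
*Without that condition, Eq. (3) holds with $\ge$ in place of $=$.*

Theorem 3 needs no prior knowledge of whether the channel is bound. The interval $I$ may contain a critical mass at which a bound state emerges from a zero-energy resonance.

To prove these statements we use the Jacobi coordinates
$$\eta_1=\frac{r_1-r_3}{\sqrt2},\qquad\eta_2=\frac{r_2-r_4}{\sqrt2},\qquad x=\frac{r_1+r_3-r_2-r_4}{2}.$$
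With $\xi=(\eta_1,\eta_2)$ and $r=|x|$ one has $\rho^2=r^2+\xi^2$ and
$$h:=2m(H-T)=-\nabla^2+V\quad\text{on }\mathbb R^9 .$$
We denote the quadratic form of $h$ by $h[\psi]$ and the Sobolev norms by $\|\cdot\|_1$, $\|\cdot\|_2$. The matrix $V$ is a sum of Coulomb terms and a bounded Lipschitz term, so Hardy's inequality gives $\||V|\psi\|\le C\|\psi\|_1$. The letters $C,\gamma$ stand for positive constants, uniform on $I$. We repeatedly use the IMS formula [14]: for real $j_k$ with $\sum j_k^2=1$,
$$h[\psi]=\sum_k h[j_k\psi]-\sum_k\|\psi\nabla j_k\|^2 .$$

Let $\Pi$ project on the harmonics of degree at most $K$, and let $Q=1-\Pi$. Both commute with $\nabla^2$ and with functions of $\rho$. Let $A$ be the nonnegative Laplacian on the sphere of radius $\rho$. Then $A\le-\nabla^2$, and $Q$ projects on $A>K(K+7)/\rho^2$. Hence, for $f$ supported in $\rho\le d$,
$$\|Qf\|\le\frac dK\|\nabla Qf\|\le\frac dK\|\nabla f\|,\qquad\|A^{-1/2}Qf\|\le\frac dK\|Qf\|.\tag{4}$$

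Let $\Phi(\hat x,\xi)$ be the normalized channel function of $M_1M_2$ in the partition (13)(24), including color and spin. It belongs to $H^2$ with an exponential weight in $\xi$. Take a function $\chi$ of $|\xi|/r$, equal to 1 below $1/4$ and to 0 above $1/2$, with $\chi$ and $\sqrt{1-\chi^2}$ smooth. The cone $|\xi|<r/2$ is disjoint from its image under the quark exchange $P_{12}$. Define
$$\mathcal JF=\frac{1-P_{12}}{\sqrt2}\,\chi\Phi\frac{F(r)}{r},\qquad Y=\frac{1-P_{12}}{\sqrt2}\,\frac{\chi\Phi}{\rho},\qquad h_0=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}.$$
The map $\mathcal J$ is a contraction from $L^2(dr)$, with $\mathcal J^\dagger\mathcal J=1-O(e^{-\gamma r})$. The norm of $Y$ on the sphere of radius $\rho$ tends to 1.

**Lemma 1.** *For all sufficiently large $d$:*

*(i) If $G$ is supported in $r\ge d$, then $\|(h\mathcal J-\mathcal Jh_0)G\|\le C\|r^{-3}(|G|+|G'|)\|$.*

*(ii) If $\psi$ is supported in $\rho\ge d$ and $F=\mathcal J^\dagger\psi$, then*
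$$h[\psi]\ge(1-C/d)\,h_0[F]+\gamma\|\psi-\mathcal JF\|_1^2\ge0 .$$

*(iii) For the same $\psi$, $\ \|F'\|^2+\|(1+|V|)(\psi-F(\rho)Y)\|^2\le C\,h[\psi]$.*

*Proof.* In the cone write $h=-\nabla_x^2+h_{\rm int}+W$, where $h_{\rm int}\Phi=0$ and $W=O(1/r)$ is the interaction between the pairs. The operators $\lambda_1+\lambda_3$ and $\lambda_2+\lambda_4$ annihilate $\Phi$. The Coulomb part of $W\Phi$ is therefore proportional to
$$r_{12}^{-1}+r_{34}^{-1}-r_{14}^{-1}-r_{23}^{-1}=O(\xi^2/r^3).$$
The other parts, and all terms containing derivatives of $\chi$, are exponentially small in $r$. This proves (i).

For (ii), apply the IMS formula to $\chi$, its image under $P_{12}$, and the complementary function $\chi_0$. In every direction in the support of $\chi_0$, either one particle is separated from the other three, or the quarks are separated from the antiquarks. These are colored breakups. A finer angular partition thus gives $h[\chi_0\psi]\ge\gamma\|\chi_0\psi\|^2$ for large $d$. Since $h\ge-\frac12\nabla^2-C$, the same holds with $\|\cdot\|_1$ and a smaller $\gamma$.

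Next write $\chi\psi=\Phi F/(\sqrt2r)+\omega$, with $\omega\perp\Phi$ at each $r$. The operator $-\nabla_x^2+h_{\rm int}$ does not couple the two terms. By the gap above $\Phi$, it contributes at least $\frac12h_0[F]+\gamma\|\omega\|_1^2$. The term $W$ contributes at least
$$-C\!\int r^{-3}|F|^2dr-C\|\omega\|^2/d .$$
Moreover,
$$\psi-\mathcal JF=(1-P_{12})\chi\omega+\chi_0^2\psi .$$
The IMS error has a factor $O(\rho^{-2})$ and is supported where $\mathcal JF$ is exponentially small. All errors are absorbed using $\int r^{-2}|F|^2\le4h_0[F]$.

For (iii), it remains to compare $\mathcal JF$ with $F(\rho)Y$. Put $f=F/r$. Since $0\le\rho-r\le|\xi|$, the $L^2(r^2dr)$ norm of $f(r)-f(\rho)$ at fixed $\xi$ is at most $|\xi|\,\|rf'\|=|\xi|\,\|F'\|$. This suffices, because $|\xi|(1+|\eta_1|^{-1}+|\eta_2|^{-1})\Phi$ is square integrable. ∎

The next two lemmas measure the part of $V\psi$ that the truncated basis misses.

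**Lemma 2.** *If $g$ is supported in $\rho\le d\le K$, then $\|A^{-1/2}QVg\|^2\le C(d/K)^3\|g\|_2^2$.*

*Proof.* Put $a_0=d/K$. By (4) it is enough to show $\|QVg\|\le Ca_0^{1/2}\|g\|_2$. The Lipschitz part of $V$ is covered by (4). Split each $1/r_{ij}$ into $1/\max(r_{ij},a_0)$ and a remainder supported in $r_{ij}<a_0$. Using $H^2(\mathbb R^3)\subset L^\infty$ in the pair coordinate, the remainder times $g$ has norm at most $Ca_0^{1/2}\|g\|_2$. The same embedding and Hardy's inequality give
$$\|\nabla(g/\max(r_{ij},a_0))\|\le Ca_0^{-1/2}\|g\|_2 ,$$
and (4) completes the proof. ∎

**Lemma 3.** *Let $Z=VY$, with norms taken on the sphere of radius $\rho$. As $p\to\infty$, uniformly for $\rho\ge p$,*
$$N(p^2):=\|\mathbf 1_{A>p^2}Z\|^2\sim\frac{3c}{p},\qquad\|A^{-1/2}\mathbf 1_{A>p^2}Z\|^2\sim\frac{c}{p^3}.$$

*Proof.* Consider first the flat problem, with $Z_0=(h_{\rm int}+\nabla_\xi^2)\Phi$. A function in $H^2(\mathbb R^3)$ that vanishes at the origin lies in $H^1$ after division by $|\eta|$, by Hardy's inequalities. Hence, up to a remainder that is $H^1$ in $\xi$,
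$$Z_0=-\sum_{i=1,2}\sqrt2\,m\,\kappa_i\,\frac{e^{-|\eta_i|}}{|\eta_i|}\,\Phi\big|_{\eta_i=0},$$
where $\kappa_i$ acts on the spin of pair $i$.

The Fourier transform of $e^{-|\eta|}/|\eta|$ is $\sqrt{2/\pi}/(1+p^2)$. Its squared norm beyond momentum $p$ is asymptotic to $8/p$. Each of the two terms is $H^1$ in the other pair coordinate, so their tails are asymptotically orthogonal and the other momentum does not affect the leading order. In the variable $\eta$, the density of a meson at the origin is $2^{3/2}|\phi_M(0)|^2$. The squared tail of $Z_0$ is therefore asymptotic to
$$\frac8p\cdot2m^2\cdot2^{3/2}\sum_i\kappa_{M_i}^2|\phi_{M_i}(0)|^2=\frac{3c}{p}.$$

To pass to the sphere, introduce
$$\Sigma(z)=\min_v\Big(\|Z-v\|^2+\frac{\langle v,Av\rangle}{z}\Big)=\Big\langle Z,\frac{A}{A+z}Z\Big\rangle=\int_0^\infty\frac{z\,N(\lambda)}{(\lambda+z)^2}\,d\lambda .$$
The region $|\xi|\le\sqrt\rho$ and its image under $P_{12}$ are disjoint. On each, the metric agrees up to a factor $1+O(1/\rho)$ with that of $S^2_\rho\times\mathbb R^6$. Under this identification $Z$ equals $\pm Z_0/(\sqrt2\rho)$, up to $O(\rho^{-3})$ in norm.

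A trial function $v$ on either space gives one on the other after multiplication by a cutoff $\zeta(|\xi|/\sqrt\rho)$. The extra gradient obeys $\|v\nabla\zeta\|\le C\rho^{-1/2}\|Z-v\|+O(\rho^{-3})$. Thus, for $z\ge1$,
$$\Sigma(z)^{1/2}=\big(1+O(\rho^{-1/2})\big)\Sigma_{\rm flat}(z)^{1/2}+O(\rho^{-3}),\qquad\Sigma_{\rm flat}(z)\sim\frac{3\pi c}{2\sqrt z}.$$
The factor $S^2_\rho$ only shifts the flat spectrum by the negligible amount $\ell(\ell+1)/\rho^2$.

Since $N\le2\Sigma$, the decreasing functions $\lambda\mapsto pN(p^2\lambda)$ are bounded by $C(1+\lambda^{-1/2})$. Their transforms with kernel $z/(\lambda+z)^2$ converge to that of $3c\lambda^{-1/2}$. Helly's selection theorem and uniqueness of the Stieltjes transform give $pN(p^2\lambda)\to3c\lambda^{-1/2}$. By dominated convergence,
$$\|A^{-1/2}\mathbf 1_{A>p^2}Z\|^2=\frac{N(p^2)}{p^2}-\int_{p^2}^\infty\frac{N(\lambda)}{\lambda^2}\,d\lambda\sim\frac{3c-2c}{p^3}.\qquad∎$$

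We can now identify the trap. Put
$$R=(K^3/c)^{1/5},\qquad q=K/R=(cR^2)^{1/3},\qquad U=\rho^3/R^5,$$
so that $2mu_K=R^{-2}$. Let $\mu_n$ be the eigenvalues of $h+U$, and let $\nu_n=2m(E_n(K)-T)$. Trial functions $\mathcal JG$, with $G(r)=g(r/R)$ and $g\in C_c^\infty(0,\infty)$, give by Lemma 1(i)
$$-C\le\mu_n\le(\varepsilon_{n\ell}+o(1))R^{-2}.\tag{5}$$

**Proof of Theorem 1.** We must show $\nu_n-\mu_n=o(R^{-2})$. Fix a small $\delta$ and a large $M$. The symbols $O$ and $o$ may depend on them, but $C$ does not.

Let $\psi$ be a normalized eigenfunction, with eigenvalue $\lambda$, of one of the operators $\tilde h=h$, $h+U$ or $\Pi h\Pi$. For a real radial cutoff $j$,
$$\tilde h[j\psi]=\lambda\|j\psi\|^2+\|j'\psi\|^2.\tag{6}$$
Suppose $\lambda\le CR^{-2}$, and let $j$ rise from 0 to 1 between $\delta R/2$ and $\delta R$. Lemma 1(iii) then gives, in $L^2(\rho\ge\delta R)$,
$$\psi=F(\rho)Y+O(R^{-1}),\qquad V\psi=F(\rho)Z+O(R^{-1}),\tag{7}$$
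with $\|F\|\le1$ and $\|F'\|=O(R^{-1})$. By linearity, (7) extends to unit vectors in the span of $n$ orthonormal eigenfunctions of this kind.

*Upper bound.* Let $\psi$ be a unit vector in the span of the first $n$ eigenfunctions of $h+U$. Put $g=j\psi$, where $j$ falls smoothly from 1 to 0 between $MR$ and $2MR$. Beyond $MR$ we have $h\ge0$ and $U\ge M^3R^{-2}$. Equation (6) and the IMS formula therefore give
$$\|g\|^2\ge1-CM^{-3},\qquad(h+U-\mu_n)[g]\le C(MR)^{-2}.\tag{8}$$

Let $f=hg$. The eigenvalue equations imply $\|g\|_2+\|f\|_1\le C$ for large $K$. From $\|\nabla Qg\|^2=\langle Qg,f-Vg\rangle$, Eq. (4) and Lemma 2,
$$\|\nabla Qg\|\le\|A^{-1/2}QVg\|+O(q^{-2})=O(R^{-1}),\qquad\|Qg\|=O(q^{-1}R^{-1}).$$
Consequently $\langle f-\mu_ng,Qg\rangle=O(q^{-2}R^{-1})$ and $\langle Qg,(V-\mu_n)Qg\rangle=O(q^{-1}R^{-2})$. Both are $o(R^{-2})$, so
$$(h-\mu_n)[\Pi g]\le(h-\mu_n)[g]+\|A^{-1/2}QVg\|^2+o(R^{-2}).$$

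The middle term on the right is an integral over $\rho$. By Lemma 2, applied to $g$ cut off at $2\delta R$, the range $\rho\le\delta R$ contributes at most $C\delta^3R^{-2}$. On the remaining range use (7) and Lemma 3 with $p^2=K(K+7)/\rho^2$. There $p$ is of order $q\ll\rho$ and $c/p^3\sim U$, so the contribution is at most $\langle g,Ug\rangle+o(R^{-2})$. With (8), the min–max principle yields
$$\nu_n\le\mu_n+C\big(M^{-2}+\delta^3+o(1)\big)R^{-2}.$$

*Lower bound.* At fixed $K$ the projected interaction vanishes as $\rho\to\infty$, so the continuum of $\Pi h\Pi$ starts at $-2mT>0$. By the upper bound, $\nu_1,\dots,\nu_n$ are eigenvalues for large $K$. Let $\psi$ be a unit vector in the span of their eigenfunctions, with $F$ as in (7). We restore its missing harmonics by adding
$$t=-\theta(\rho)F(\rho)\,BZ,\qquad B=A^{-1}Q\,\zeta(M^2A/q^2).$$
Here $\theta$ rises smoothly from 0 to 1 on $[\delta R,2\delta R]$, and $\zeta$ does so on $[\frac12,1]$.

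Lemma 3 gives $\|t\|=O(q^{-1}R^{-1})$ and $\|A^{1/2}t\|=O(R^{-1})$. It also gives, on each sphere with $\rho\ge\delta R$,
$$\langle Z,BZ\rangle\ge(1-o(1))\,U_M,\qquad U_M=\min(\rho,MR)^3/R^5 .$$
At fixed hyperangles, $B$ and $\rho\,\partial_\rho B$ are $O(q^{-2})$. The functions $Z$ and $\rho\,\partial_\rho Z$ have bounded norms on the spheres, by Hardy's inequality and the weighted $H^2$ bound on $\Phi$. Hence $\|\partial_\rho t\|=O(q^{-2}R^{-1})$.

Since $t=Qt$, it is orthogonal to $\psi$ and has no kinetic coupling to it. Using (7) and $0\le\theta AB\le1$,
$$\begin{aligned}
h[\psi+t]&=h[\psi]+2{\rm Re}\langle FZ,t\rangle+\langle t,At\rangle+o(R^{-2})\\
&\le h[\psi]-\int\theta|F|^2\langle Z,BZ\rangle\,d\rho+o(R^{-2})\\
&\le h[\psi]-\langle\psi,U_M\psi\rangle+\big(8\delta^3+o(1)\big)R^{-2}.
\end{aligned}$$
As $\|t\|^2=o(R^{-2})$, the $n$th min–max value of $h+U_M$ is at most $\nu_n+(8\delta^3+o(1))R^{-2}$.

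An IMS partition between $MR/2$ and $MR$ shows that the same value is at least
$$\min\big(\mu_n,\ M^3/(8R^2)\big)-C(MR)^{-2}.$$
By (5), the minimum is $\mu_n$ for large $M$. Letting $K\to\infty$, then $\delta\to0$ and $M\to\infty$, proves the theorem. ∎

**Proof of Theorem 2.** In view of (5), we need only a lower bound on $\mu_n$. Lemma 1(ii), Hardy's inequality and an IMS partition at a fixed large radius $d$ give
$$h\ge\gamma(1+\rho)^{-2}-C\mathbf 1_{\rho\le2d}.$$
Since the channel is strictly unbound, $h\ge\gamma(1+\rho)^{-2}$ with a smaller $\gamma$.

Choose $j_1^2+j_2^2=1$, with $j_2$ rising from 0 to 1 between $R^{1/4}$ and $R^{1/2}$, and $|j_i'|\le C/(\rho\ln R)$. The IMS error is then $o(1)\,h[\psi]$. Put $F=\mathcal J^\dagger j_2\psi$. Because $\rho\ge r$, Lemma 1(ii) gives
$$(1+o(1))(h+U)[\psi]\ge\Big(h_0+\frac{r^3}{R^5}\Big)[F]+\frac{\gamma}{R}\|j_1\psi\|^2+\gamma\|j_2\psi-\mathcal JF\|^2 .$$
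For unit vectors in the span of the first $n$ eigenfunctions, the left side is at most $(1+o(1))\mu_n=O(R^{-2})$. The last two terms then force $\|F\|\to1$. The min–max principle gives $\liminf R^2\mu_n\ge\varepsilon_{n\ell}$, and Theorem 1 concludes the proof. ∎

**Proof of Theorem 3.** For $k\ge0$, let $\mathcal E(k)$ be the lowest eigenvalue of the form
$$\int_0^\infty(g'^2+s^3g^2)\,ds-k\,g(0)^2 .$$
It decreases continuously and strictly from $\varepsilon_*$ to $-\infty$, and $\beta$ is its inverse. Dropping $s^3$, and testing with $e^{-ks}$, gives $0\le\mathcal E(k)+k^2\le3/(4k^3)$. Hence $\beta(e)^2+e\to0$ as $e\to-\infty$, and $\beta^2$ is uniformly continuous.

By Theorem 1 we may therefore replace the argument of $\beta$ by $e=R^2\mu_1$. Put $k=(-\Delta/u_K)^{1/2}$, so that $-k^2\le e\le C$. It suffices to consider sequences $K\to\infty$, $m\to m_*$ along which $k$ and $e$ have limits, possibly infinite.

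*Limiting densities.* Let $\psi$ be a normalized eigenfunction of $h+\tau U$, with $\tau=0$ or $1$, whose eigenvalue satisfies $R^2\lambda\to z$. Suppose $z$ is finite. By (7), a subsequence of $R^{1/2}F(Rs)$ converges locally uniformly on $s>0$ to some $y\in L^2$. Lemma 1(i) shows that $-y''+\tau s^3y=zy$.

Equation (6), with a cutoff that is one for $\rho\ge MR$ and vanishes for $\rho\le MR/2$, gives
$$\langle j\psi,(\tau U-\lambda)j\psi\rangle\le C(MR)^{-2}.$$
So no probability escapes to $s=\infty$ if $\tau=1$ or $z<0$. The distribution of $s=\rho/R$ then tends to a probability measure $\alpha\,\delta_0+|y|^2ds$. If $z=-\infty$, the same inequality with arbitrarily small $M$ shows that the limit is $\delta_0$.

Below we use trial states $f(\rho/R)\psi$, with $f$ smooth, compactly supported, and constant near zero.

*The inequality.* We must show $k^2\le\beta(e)^2+o(1)$, which is trivial if $k\to0$. Otherwise let $\psi$ be a ground state of $h$, and use $f\psi$ as a trial state for $h+U$. If $k\to\infty$, Eq. (6) gives $e+k^2\to0$, which proves (3) itself. If the limit is finite, then $y\propto e^{-ks}$, and the limiting values obey
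$$e\le-k^2+\frac{\int(f'^2+s^3f^2)|y|^2}{\alpha f(0)^2+\int f^2|y|^2}.$$
If $y=0$, this gives $e\le-k^2\le\mathcal E(k)$. If $y\ne0$, drop $\alpha$ and put $g=f|y|$. Integration by parts turns the right side into the Rayleigh quotient for $\mathcal E(k)$, and such $g$ are dense. In both cases $e\le\mathcal E(k)$, that is, $k\le\beta(e)$.

*The converse.* Only a finite limit $e<\varepsilon_*$ remains to be considered. Let $\psi$ be a ground state of $h+U$. We first show $\alpha=0$.

Any weak $H^1$ limit of $\psi$ is annihilated by $h$ at $m=m_*$, so it vanishes by hypothesis. Hence $\psi\to0$ locally in $L^2$. For fixed large $d$, Eq. (6) and Lemma 1(iii) then give $\psi-F(\rho)Y\to0$ in $L^2(\rho\ge d)$, where $F=\mathcal J^\dagger\psi$.

For $G\in C_c^\infty(d,\delta R)$, Hardy's inequalities give $\|G/r^2\|+\|G'/r\|\le C\|G''\|$. Testing the eigenvalue equation against $\mathcal JG$ and using Lemma 1(i),
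$$|\langle F,G''\rangle|\le C(d^{-1}+\delta^2)\|G''\| .$$
Thus $F$ lies within $C(d^{-1}+\delta^2)$, in $L^2(d,\delta R)$, of an affine function of norm at most 1. Such a function has squared norm $O(\delta)$ on $(d,\delta^2R)$. It follows that $\alpha\le C(\delta+d^{-2})$, and so $\alpha=0$.

Therefore $y$ is a nonzero multiple of $y_e$, which has no zero on $[0,\infty)$. Using $f\psi$ as a trial state for $h$, with $g=f|y|$, we find
$$-k^2\le e+\frac{\int(f'^2-s^3f^2)|y|^2}{\int f^2|y|^2}=\frac{\int g'^2-\beta(e)g(0)^2}{\int g^2}.$$
The infimum over $g$ is $-\beta(e)^2$. Hence $k\ge\beta(e)$. ∎

These results have two direct consequences for the search for bound states. The first is that a variational energy above threshold limits the binding that can remain hidden. At $e=0$ the decaying solution is $\sqrt s\,K_{1/5}(2s^{5/2}/5)$, with $K_{1/5}$ the modified Bessel function. Its expansion at the origin gives $\beta(0)=5^{3/5}\Gamma(4/5)/\Gamma(1/5)$. For $\ell=0$, and uniformly in the quark mass,
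$$E_1(K)\ge T\quad\Longrightarrow\quad|\Delta|\le\big(\beta(0)^2+o(1)\big)u_K,\qquad\beta(0)^2\approx0.444 .\tag{9}$$

The second is that too small an exponent in Eq. (1) produces spurious binding. In a strictly unbound channel, pass that curve, with a given $b>0$, through the energies at $K$ and $K'$, where $K'/K\to w>1$. Theorem 2 gives
$$E(\infty)-T=\varepsilon_{1\ell}\,u_K\left[\frac{w^{\,b-6/5}-1}{w^{\,b}-1}+o(1)\right].$$
For $b<6/5$ this is negative at all large $K$, whatever the quark mass.

To see the size of these effects in the charmed $2^{++}$ channel, take the representative values $m=1.75$ GeV and $|\kappa|=0.4$. For $4\pi|\phi(0)|^2$ take the range $0.81$–$1.45$ GeV$^3$ tabulated for standard potentials [15]. Equation (2) gives $u_{22}\approx7$–$9$ MeV. The leading term of Theorem 2 then places an unbound channel 24–30 MeV above threshold at $K=22$, close to the 22 MeV of Table 1. The published energy corresponds to $e\approx2.5$–$3.2$, well above $\varepsilon_*$, where the leading term of Eq. (3) is zero. By (9), a binding of 22 MeV would require $u_{22}\gtrsim50$ MeV, that is, a value of $c$ about eighty times the largest one in this range.

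This comparison points to two free $J/\psi$ mesons. It does not prove that the $2^{++}$ state is unbound, since the inputs are only representative and we have not bounded the $o(1)$ terms at $K=22$. The theorems also do not cover unscreened linear confinement or channels with $c=0$.

Within their range, Eqs. (2) and (3) replace the three fitted parameters of Eq. (1) by one constant computed from the two-body problem. The natural next step is to make the remainders explicit, which would turn an HH calculation at finite $K$ into a two-sided bound on the tetraquark binding energy.
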